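\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{History-deterministic automata and memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We relate the size of parity automata to the memory that their language requires in games.
Casares and Ohlmann conjectured that for positional languages, history-deterministic parity automata are no smaller than deterministic ones, and that both can be minimised in polynomial time.
We prove this conjecture; on nondeterministic inputs our algorithm calls a parity game solver.

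We also show that a history-deterministic parity automaton with $n$ states whose language has memory $k$ can be determinised with $k 4^k n^2$ states.
Exponential succinctness is therefore possible only for languages of large memory.
\end{abstract}

\section{The minimisation problem for parity automata}

Minimising deterministic parity automata is NP-hard.
This was proved by Schewe~\cite{Sch10} for acceptance on states, and by Abu Radi and Ehlers~\cite{AE25} for acceptance on transitions, which is the convention used here.

History-deterministic automata, introduced by Henzinger and Piterman~\cite{HP06}, are those whose nondeterminism can be resolved on the fly.
Kuperberg and Skrzypczak~\cite{KS15} showed that with the coB{\"u}chi condition they can be exponentially smaller than deterministic parity automata, and Abu Radi and Kupferman~\cite{AK22} showed that with this condition they can be minimised in polynomial time.
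Recently Casares, L{\"o}ding, and Walukiewicz~\cite{CLW26} extended the latter algorithm to all $\omega$-regular languages. Its output is a so-called layered automaton, which is alternating.

Deterministic and history-deterministic automata are known to have the same minimal size for a few classes of languages.
Casares, Colcombet, Fijalkow, and Lehtinen~\cite{CCFL24} treated Muller languages.
Casares and Ohlmann~\cite{CO26} considered positional languages, the objectives for which Eve needs no memory.
They obtained minimisation results in the B{\"u}chi, coB{\"u}chi, and bipositional cases, and stated the general case as~\cite[Conjecture~9.3]{CO26}.
Our first result answers it.

\begin{theorem}\label{thm:positional}
Let $L$ be a positional $\omega$-regular language.
\begin{enumerate}
\item The smallest deterministic parity automaton for $L$ and the smallest history-deterministic one have the same size.
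\item A smallest deterministic parity automaton for $L$ can be computed in polynomial time from any deterministic one.
\item It can also be computed from any history-deterministic one, in polynomial time with an oracle for parity games.
\end{enumerate}
\end{theorem}

The games in the third item have at most one more priority than the input.
So the algorithm is polynomial for a fixed number of priorities, and quasipolynomial in general by~\cite{CJKLS17}.
It is polynomial in general by the bound for parity games announced in the recent preprint~\cite{PG26}, on which nothing else in this paper depends.

\vskip1em
Positional means memory one. Our second result applies to every $\omega$-regular language.

\begin{theorem}\label{thm:memory}
Let $L$ be a language of memory at most $k$ recognised by a history-deterministic parity automaton of size $n$.
Then the complement of $L$ has a history-deterministic parity automaton of size at most $4^k n^2$, and $L$ has a deterministic parity automaton of size at most $k 4^k n^2$.
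\end{theorem}

The bounds do not depend on the number of priorities.
An exponential dependence on $k$ is necessary for determinisation: the memory is at most $n$, since the product of a game with the automaton is a parity game, and the languages of~\cite{KS15} require $2^{\Omega(n)}$ deterministic states.

Both proofs decompose the language by repeatedly taking derivatives, which up to presentation are the layers of~\cite{CLW26}.
We show that the states of a history-deterministic automaton split along this decomposition, and that memory bounds the antichains in each layer.
For memory one the layers consist of chains, and determinisation costs nothing.
For larger memory, following two incomparable states in one layer halves the memory left for all deeper layers, so the costs do not accumulate.

\section{Automata, games, and contexts}

\subsection*{Automata and games}

We fix an $\omega$-regular language $L$ over a finite alphabet $\Sigma$.
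Automata are finite, complete, and nondeterministic, with priorities on transitions.
A run is accepting if the largest priority it sees infinitely often is even.
The size of an automaton is its number of states.
A nonempty closed walk is even or odd according to its largest priority.

A \textit{resolver} chooses each transition as a function of the letters read so far, including the current one, and builds an accepting run on every accepted word.
An automaton is \textit{history-deterministic} (HD) if it has a resolver.

Games are played by Eve and Adam from an initial vertex, on graphs whose edges are labelled by letters or by the empty word $\varepsilon$.
As in~\cite{CO25}, a language has \textit{memory at most $k$} if whenever Eve wins a game with this objective, she wins with a strategy having $k$ memory states, which are not updated on $\varepsilon$-edges.
Positional $\omega$-regular languages have memory one, whether or not $\varepsilon$-edges are allowed in their definition~\cite{CO26}.
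The games we construct are finite and have no cycle of $\varepsilon$-edges.
An edge labelled by a longer word abbreviates a path through vertices of Adam.

We use the following result once, at the very end.

\begin{theorem}[\cite{CO25}]\label{thm:union}
Let $W_1, W_2$ be $\omega$-regular languages of memory at most $k_1$ and $k_2$, one of them prefix-independent.
Then $W_1 \cup W_2$ has memory at most $k_1 k_2$.
\end{theorem}

\subsection*{Contexts}

A \textit{system} is a finite set of states with a partial transition function $(t,a) \mapsto t \cdot a$.
A finite word $u$ is \textit{readable} from $t$ if $t \cdot u$ is defined, and an infinite word is readable if its prefixes are.
A \textit{path} is a state together with a word readable from it.

A \textit{morphism} $f : S \to T$ satisfies $f(s \cdot a) = f(s) \cdot a$ whenever $s \cdot a$ is defined.
We say that $s$ lies \textit{over} $f(s)$, and the states over $t$ form the \textit{fibre} of $t$.
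A path of $T$ \textit{lifts} to $S$ if it is the image of a path of $S$.

The residuals $u^{-1}L$ form a system $R$, with $(u^{-1}L) \cdot a = (ua)^{-1}L$.

\begin{definition}
A \textit{context} is a system $T$ with a morphism $\lambda : T \to R$.
An infinite path $(t,w)$ is \textit{winning} if $w \in \lambda(t)$, and \textit{losing} otherwise.
\end{definition}

Morphisms of contexts are required to commute with the maps to $R$.
The outcome of a path is unchanged by removing a prefix or applying a morphism.
A \textit{component} of a context is a strongly connected component with at least one transition, and a context is \textit{connected} if it is a single component.

An automaton \textit{over} $T$ has no initial state. Each of its states has a \textit{type} in $T$, and its $a$-transitions go from a type $t$ to the type $t \cdot a$; completeness is required only for the letters readable from $t$.
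It is \textit{sound} if its accepting runs project to winning paths.
It \textit{recognises} $T$ if moreover every type occurs, and each state accepts all winning paths starting at its type.
It is HD if it has a resolver from each state.

\begin{fact}\label{fact:residuals}
An HD automaton for $L$ contains an HD automaton recognising $R$.
\end{fact}

Indeed, if the resolver reaches $q$ on $u$, then the language of $q$ is $u^{-1}L$ and the resolver continues as a resolver from $q$.
It suffices to keep the states and transitions it uses.
Conversely, an automaton recognising $R$ recognises $L$ from any state of type $L$.

Given $f : S \to T$ and $\A$ over $T$, the product $\A \times S$ is the automaton over $S$ whose states are the pairs $(q,s)$ with $q$ of type $f(s)$.
If $\A$ recognises $T$ then $\A \times S$ recognises $S$, and determinism and history-determinism are preserved.
In particular every context is recognised by a deterministic automaton.

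\begin{definition}
The \textit{weight} $h_T(t)$ is the least number of states of type $t$ in an HD automaton recognising $T$.
The \textit{rank} of $T$ is the least number of distinct priorities in a deterministic automaton recognising $T$.
\end{definition}

\begin{fact}\label{fact:weights}
Every HD automaton for $L$ has size at least $\sum_{t \in R} h_R(t)$.
If $f : S \to T$ is a morphism, then $h_S(s) \le h_T(f(s))$ and the rank of $S$ is at most the rank of $T$.
\end{fact}

An infinite path eventually stays in one component, which gives the following.

\begin{fact}\label{fact:glue}
Take an HD automaton recognising each component of $T$, add one state of each remaining type, and add each missing transition with any priority and any target of the right type.
The result is an HD automaton recognising $T$. It is deterministic if the given automata are.
\end{fact}

\section{Signs and derivatives}

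This section adapts known material: derivatives are obtained by the two minimisation steps of~\cite{AK22}, applied layer by layer as in~\cite{CLW26}, and Lemma~\ref{lem:sync} provides the central sequences of~\cite{CLW26}.
We include the proofs.

\subsection*{Signs}

A connected context is \textit{positive} if it has a finite path $g$ such that all paths with infinitely many occurrences of $g$ are winning.
It is \textit{negative} if the same holds with losing.
In both cases we call $g$ \textit{generic}.

\begin{lemma}\label{lem:sign}
A connected context $T$ has exactly one sign.
It is given by the parity of the largest priority in any strongly connected deterministic automaton recognising $T$, even meaning positive.
If $S \to T$ is a morphism between connected contexts of opposite signs, then $S$ has smaller rank than $T$.
\end{lemma}

\begin{proof}
Any two finite paths occur infinitely often in a common path, so there is at most one sign.
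A bottom strongly connected component of a deterministic automaton recognising $T$ also recognises $T$, so strongly connected ones exist.
Let $\D$ be one, $m$ its largest priority, and $d_1,\dots,d_r$ its states of some type $t$.
Choose successively words $g_1,\dots,g_r$ such that the run on $g_i$ from $d_i \cdot g_1 \cdots g_{i-1}$ sees $m$.
Every run on the path $(t,g_1 \cdots g_r)$ sees $m$, so this path is generic, with the outcome given by $m$.

For the last claim choose $\D$ with the fewest priorities.
In a bottom strongly connected component of $\D \times S$ the largest priority has the other parity, so $m$ does not occur in it.
\end{proof}

An infinite path is \textit{exceptional} if it is losing in a positive context, or winning in a negative one.

\subsection*{Derivatives}

Given a morphism $T' \to T$ and two states $p,p'$ in the same fibre, we write $p \preceq p'$ if every word readable from $p$ is readable from $p'$.
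Note that $p \preceq p'$ implies $p \cdot a \preceq p' \cdot a$ when $p \cdot a$ is defined.

\begin{definition}
A \textit{derivative} of a connected context $T$ is a context $T'$, possibly empty, with a morphism to $T$ such that
\begin{itemize}
\item[(D1)] $T'$ is a disjoint union of connected contexts whose sign is opposite to that of $T$
\item[(D2)] every exceptional path of $T$ has a suffix which lifts to $T'$
\item[(D3)] $\preceq$ is antisymmetric and only relates states of the same component
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:derivative}
A derivative of $T$ can be computed in polynomial time from a context satisfying (D1) and (D2), and also from a deterministic automaton recognising $T$.
\end{lemma}

\begin{proof}
Suppose (D1) and (D2) hold.
As long as $p \preceq p'$ for two states in different components, delete the component of $p$.
Each of its states is of the form $p \cdot u \preceq p' \cdot u$, so (D2) is preserved.
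Then merge the states equivalent for $\preceq$.
A generic path of a quotient lifts to a generic path of the original component with the same outcome, so signs are preserved.

Given a deterministic automaton, restrict it to a bottom strongly connected component, and let $m$ be the largest priority there.
Let $S$ be the union of the closed walks whose parity is opposite to that of $m$.
It is a disjoint union of strongly connected systems, computable by restricting to the priorities at most $j$ for each $j$.
In each of them the largest priority has parity opposite to $m$, which gives (D1) by Lemma~\ref{lem:sign}.
The run on an exceptional path eventually stays in $S$, which gives (D2).
\end{proof}

From now on $T'$ denotes a derivative of the connected context $T$.

\begin{lemma}\label{lem:sync}
For each state $p$ of $T'$ there is a word $z_p$ such that $p \cdot z_p = p$, and every state in the fibre of $p$ from which $z_p$ is readable is sent to $p$.
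\end{lemma}

\begin{proof}
Let $F$ be the fibre of $p$ and $C$ its component.
Among the words $y$ such that $F \cdot y$ meets $C$, choose one minimising $|F \cdot y|$.
Suppose that $F \cdot y$ contains $p_1 \in C$ and $p_2 \neq p_1$.
By (D3), after possibly exchanging them if $p_2 \in C$, we have $p_1 \not\preceq p_2$.
Appending a word readable from $p_1$ and not from $p_2$ contradicts minimality.

So $F \cdot y = \set{p_0 \cdot y}$ for some $p_0 \in F \cap C$.
Take $z_p = x y x'$, where $x$ leads from $p$ to $p_0$ and $x'$ from $p_0 \cdot y$ to $p$, and note that $F \cdot x \subseteq F$.
\end{proof}

A finite path of $T$ is \textit{blocking} if it does not lift to $T'$.
We use (D2) and Lemma~\ref{lem:sync} through the following consequence.

\begin{fact}\label{fact:blocking}
Let $p$ lie over $t$. If $w$ is readable from $t$ but not from $p$, then $(t,z_p w)$ is blocking.
A path with infinitely many disjoint blocking factors is not exceptional.
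\end{fact}

\section{The splitting technique}

The following theorem is our only lower bound on HD automata.
The corresponding statement for deterministic automata is in~\cite{CLW26}, where it is conjectured to extend to HD ones.

\begin{theorem}\label{thm:split}
For every state $t$ of $T$ we have $\sum_{p \text{ over } t} h_{T'}(p) \le h_T(t)$.
\end{theorem}

Let $\A$ be any HD automaton recognising $T$.
A subautomaton of $\A \times T'$ is \textit{split} if its states have pairwise distinct first coordinates.
It suffices to find a split subautomaton which is HD and recognises $T'$.

\subsection*{Negative contexts}

\begin{lemma}\label{lem:core}
Let $T$ be negative and $C$ a component of $T'$.
\begin{enumerate}
\item $\A \times C$ contains a strongly connected HD automaton recognising $C$ whose largest priority is even. We call it a \textit{core}.
\item Let $(q,p)$ be a state of a core and $\A^+$ a sound automaton over $T$ containing $\A$. The label of any even closed walk of $\A^+$ at $q$ is readable from $p$.
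\end{enumerate}
\end{lemma}

\begin{proof}
Fix a state of $\A \times C$ and a resolver from it.
For a readable word $u$, let $\Y(u)$ be the set of transitions that the resolver uses after $u$, over all continuations.
Choose $u$ with $\Y = \Y(u)$ minimal, so that $\Y(uv) = \Y$ for every continuation $v$.
Then $\Y$ is a strongly connected HD automaton recognising $C$.
Some continuation makes the resolver use every transition of $\Y$ infinitely often, and contains a generic path of $C$ infinitely often.
Since $C$ is positive this run is accepting, so the largest priority of $\Y$ is even.

For the second item let $w$ be the label.
Take an even closed walk of the core at $(q,p)$ whose label $\ell$ starts with $z_p$.
Then $\A^+$ accepts $(\ell w)^\omega$ from $q$, so this path is winning, hence exceptional.
If $w$ were not readable from $p$ then $\ell w$ would be blocking, against Fact~\ref{fact:blocking}.
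\end{proof}

Choose one core for each component, and suppose that $(q,p)$ and $(q,p')$ both occur.
A word readable from $p'$ extends to the label of an even closed walk at $(q,p')$ in its core.
Thus $p' \preceq p$, and symmetrically $p \preceq p'$, so $p = p'$ by (D3).
The union of the cores is split.

\subsection*{Positive contexts}

Let $E$ be a set of transitions of $\A$ and $X$ a set of states of $\A \times T'$.
The \textit{edges} of $(E,X)$ are the transitions of $\A \times T'$ which start in $X$ and project into $E$.
The pair is \textit{closed} if all its edges end in $X$.

A closed pair defines a game.
From $(q,p) \in X$, Adam may first \textit{switch} to any $(q,p') \in X$.
He then names a letter readable from the current second coordinate, and Eve answers with an edge on this letter, or loses if there is none.
A play yields a run of $\A$ and a path of $T$.
Eve wins if the run is accepting or the path is losing.
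The pair is \textit{good} if it is closed and Eve wins from all of $X$.

Since $\A$ is HD, the pair made of all transitions and all states is good.
So the next lemma completes the proof of Theorem~\ref{thm:split}.

\begin{lemma}
Let $T$ be positive and $(E,X)$ good.
There is a split HD subautomaton with states in $X$ recognising the union of the components of $T'$ which occur in $X$.
\end{lemma}

\begin{proof}
We use induction on $|E| + |X|$, the case $X = \emptyset$ being trivial.
Note that a good pair remains good when $X$ is restricted to some of the components.
Let $m$ be the largest priority in $E$, and let $E'$ be $E$ without the transitions of priority $m$.

\vskip.5em\noindent
\textit{Case 1: $m$ is even.}
Let $X'$ be the set of states of $X$ from which no edge of priority $m$ can be reached along edges.
The pair $(E',X')$ is good: if Adam switches only within $X'$, then Eve's strategies stay in $X'$ and never see $m$.

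To apply the induction hypothesis, we check that a component $C$ occurring in $X$ occurs in $X'$.
Take a bottom strongly connected component of the graph of edges over $C$.
Eve can always answer, so every readable word can be followed inside it.
If it contained priority $m$, some walk in it would see both $m$ and a generic path of $C$ infinitely often.
As $C$ is negative, this would be an accepting run on a losing path.
So it is included in $X'$.

\vskip.5em\noindent
\textit{Case 2: $m$ is odd and Eve's winning region $X_1$ in $(E',X)$ is nonempty.}
Because of switches, whether $(q,p) \in X$ belongs to $X_1$ depends only on $q$.
Let $E_1$ consist of the transitions of $E'$ whose target is a first coordinate in $X_1$.
Then $(E_1,X_1)$ is closed, and it is good because winning strategies stay in the winning region.

Let $X_2$ be the restriction of $X$ to the components not occurring in $X_1$.
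It shares no first coordinate with $X_1$.
We apply the induction hypothesis to $(E_1,X_1)$ and $(E,X_2)$ and take the union.

\vskip.5em\noindent
\textit{Case 3: $m$ is odd and Eve wins nowhere in $(E',X)$.}
Fix a winning strategy $\sigma$ in $(E,X)$ from some state.
Every finite play of $\sigma$ can be extended so as to see $m$ again, since otherwise Eve would win somewhere in $(E',X)$.

Call $(q,p)$ \textit{stable} if $p' \preceq p$ for all $(q,p') \in X$.
We claim that after some finite play of $\sigma$, only stable states are visited as long as Adam does not switch.
If not, Adam repeats the following.
He makes the play see $m$, arriving at some $(q,p)$.
Without switching he plays $z_p$, and then a word $v$ leading to an unstable state $(q_1,p \cdot v)$.
He switches to some $p' \not\preceq p \cdot v$ and plays a word $w$ readable from $p'$ and not from $p \cdot v$.
The factor $z_p v w$ is blocking.
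The resulting path is therefore winning while the run is rejecting, a contradiction.

The states and edges used by $\sigma$ after this finite play, when Adam does not switch, form an HD automaton $\Y$ recognising one component $C$.
Its states are stable, so by (D3) it is split and its first coordinates do not occur in $X$ with any other component.
We apply the induction hypothesis to the restriction of $X$ to the other components, and add $\Y$.
\end{proof}

\section{Memory and antichains}

In a \textit{game on a context} each vertex has a type, an edge labelled $u$ goes from a type $t$ to the type $t \cdot u$, and Eve wins if the resulting path is winning.

\begin{definition}
A context is $k$-\textit{selective} if in every game on it that Eve wins and in which she owns a single vertex, she has a winning strategy using at most $k$ of the edges leaving this vertex.
\end{definition}

\begin{fact}\label{fact:selective}
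If $L$ has memory at most $k$, then all contexts are $k$-selective.
If $S \to T$ is a morphism and $T$ is $k$-selective, then so is $S$.
\end{fact}

Indeed, a game on $S$ is also a game on $T$.
If its initial type lies over $u^{-1}L$, then adding an initial edge labelled $u$ turns it into a game with objective $L$, where $k$ memory states yield at most $k$ different moves at each vertex.

\begin{lemma}\label{lem:positive}
If $T$ is positive and $1$-selective, then each fibre of $T'$ has at most one state.
\end{lemma}

\begin{proof}
Otherwise there are $p,p'$ over some $t$ with $p' \not\preceq p$.
Take a nonempty loop $\ell$ at $p$ starting with $z_p$, and a loop $\ell'$ at $p'$ not readable from $p$, each containing a generic path of its component.
Consider the game with one vertex, of type $t$, where Eve chooses between $\ell$ and $\ell'$.
Both $\ell^\omega$ and $\ell'^\omega$ are losing since the components are negative.
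But $\ell \ell'$ is blocking, so she wins by alternating, a contradiction.
\end{proof}

For a component $C$ of $T'$, let $P(C)$ be the context whose states are the pairs $(p_1,p_2)$ of incomparable states in a fibre of $C$.
A letter acts on both coordinates, provided the two images are defined and incomparable.

The first item below adapts the lower bound of Colcombet, Fijalkow, and Horn~\cite{CFH14} for safety objectives.
The second is the reason why Theorem~\ref{thm:memory} does not depend on the number of priorities.

\begin{lemma}\label{lem:negative}
Let $T$ be negative and $k$-selective, and let $C$ be a component of $T'$.
\begin{enumerate}
\item An antichain in a fibre of $C$ has at most $k$ elements.
\item If $k \ge 2$, then $P(C)$ is $\lfloor k/2 \rfloor$-selective.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r \in C$.
For $p \in C$, let $u_p$ label a nonempty path from $r$ to $p$ which starts with $z_r$ and contains a generic path of $C$.
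For incomparable $p,p'$ in a fibre of $C$, let $c(p,p')$ be a word leading from $p$ to $r$ and not readable from $p'$.
We construct two games on $T$.
Both start at a vertex of Adam, the \textit{hub}, whose type is the image of $r$.

Suppose that $p_0,\dots,p_k$ is an antichain.
From the hub Adam chooses $i$ and moves to Eve's vertex with $u_{p_i}$.
Eve announces some $j$ along an $\varepsilon$-edge.
Adam chooses $i' \neq j$ and returns to the hub with $c(p_j,p_{i'})$.
Eve wins by announcing $j = i$, because the path then lifts to the positive context $C$ with infinitely many generic paths.
If there is an $i$ that she never announces, Adam always chooses this $i$ and $i' = i$.
Each round is then blocking and Eve loses.
So she needs $k+1$ edges, a contradiction.

\vskip.5em
For the second item, let $\G$ be a game on $P(C)$ won by Eve.
Let $(r_1,r_2)$ be the type of the initial vertex, and $(p_1,p_2)$ the type of her only vertex $v$.
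From the hub Adam chooses $i \in \set{1,2}$ and enters the initial vertex of $\G$ with $u_{r_i}$.
Each edge $e$ leaving $v$ is replaced by two $\varepsilon$-edges, to new vertices $(e,1)$ and $(e,2)$ of Adam.
At $(e,j)$ he either follows $e$, or \textit{objects} and returns to the hub with $c(p_j,p_{3-j})$.
A \textit{round} starts at each visit to the hub.
Until an objection, a round lifts to $C$ from $r$ along coordinate $i$, so this lift is in $p_i$ at each visit to $v$.

Eve wins by restarting her strategy for $\G$ in each round and taking $j = i$.
With finitely many objections the play ends as a winning play of $\G$.
With infinitely many it lifts to $C$ with infinitely many generic paths.
Hence she has a winning strategy $\sigma$ using at most $k$ edges.

Call a move with $j \neq i$ an \textit{error}.
A round which ends by objecting to an error is blocking.
So there is a finite play of $\sigma$ ending at the hub after which Adam cannot obtain an error in the next round, as otherwise he would win.
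For each $i \in \set{1,2}$, the behaviour of $\sigma$ in this next round when Adam chooses $i$ and never objects is a winning strategy in $\G$.
It uses $e$ only if $\sigma$ uses the edge to $(e,i)$.
One of these two strategies therefore uses at most $\lfloor k/2 \rfloor$ edges.
\end{proof}

\section{The three constructions}

After a common preparation, we prove Theorems~\ref{thm:positional} and~\ref{thm:memory} in three steps.
\begin{itemize}
\item For a positional language we construct a deterministic automaton which meets the weights
\item For a positional language given by an HD automaton we compute the derivatives
\item For a language of memory $k$ we construct an HD automaton for the complement, and determinise it
\end{itemize}

\subsection*{Trackers}

Let $T$ be connected and $S \to T$ a morphism with nonempty fibres.
If $s$ lies over $t$ and the letter $a$ is readable from $t$ but not from $s$, we say that $a$ raises an \textit{alarm} at $s$.

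\begin{definition}
A \textit{tracker} for $T$ is such a context $S$ together with, for each alarm, a nonempty set of targets over $t \cdot a$ from which reading resumes.
We require that from each state, targets can be chosen on the fly so that every exceptional path raises finitely many alarms.
The tracker is \textit{deterministic} if each alarm has one target.
\end{definition}

\begin{lemma}\label{lem:assemble}
Let $S$ be a tracker for $T$ and $\B$ an HD automaton recognising $S$.
If the tracker is deterministic or $T$ is negative, then $T$ is recognised by an HD automaton with the same states as $\B$.
It is deterministic if $\B$ and the tracker are.
\end{lemma}

\begin{proof}
For each alarm at $s$ on $a$ and each of its targets $s'$, add an $a$-transition from every state of type $s$ to one state of type $s'$.
Give these transitions a new largest priority, even if $T$ is positive and odd otherwise.

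A run with finitely many alarms ends as a run of $\B$.
A run with infinitely many is accepting only if $T$ is positive; then the tracker is deterministic, so the path is not exceptional, hence winning.
This shows soundness.

The resolver follows the choices of the tracker at alarms and the resolvers of $\B$ in between.
If a winning path raises finitely many alarms, it is accepted by $\B$.
Otherwise it is not exceptional, so $T$ is positive and the run is again accepting.
\end{proof}

We use two trackers.
Both have an \textit{idle} state, without transitions, over each $t$ whose fibre in $T'$ is empty.

\vskip1em
The \textit{free tracker} consists of $T'$ and the idle states, with all targets allowed.
As in~\cite{KS15}, at an alarm we move to the end of a lift of the longest suffix that lifts to $T'$.
If the whole path lifts from position $i$, each later alarm selects a lift starting at position at most $i$.
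There are finitely many such lifts, and each is followed until it cannot be extended, so there are finitely many alarms.

\vskip1em
The \textit{cyclic tracker} is deterministic.
It tries the components $C_1,\dots,C_m$ of $T'$ in turn, entering each at its maximal states.
When the fibres of the components are chains, this is the coB{\"u}chi construction of~\cite{CO26}; moving to an extremal state of a total order is also how Colcombet and Fijalkow~\cite{CF18} obtain deterministic separating automata.
In general it is a breakpoint construction~\cite{MH84} which follows only two states exactly and rounds the others up.

For each state $p$ of $T'$ fix a maximal state $\widehat{p} \succeq p$, and let $M_i(t)$ be the set of maximal states of $C_i$ over $t$.
The states over $t$ which are not idle are
\begin{itemize}
\item the states $p$ of $T'$ over $t$, with the single \textit{token} $p$ and \textit{count} $1$
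\item the triples $(p,p',V)$ with $(p,p') \in P(C_i)$ over $t$ and $V \subseteq M_i(t)$, with tokens $p$, $p'$, and the elements of $V$, and count $2 + |V|$
\end{itemize}
The transitions are those of $T'$, together with
\[
(p,p',V) \cdot a = \left(p \cdot a,\ p' \cdot a,\ \set{\widehat{x} : x \in V \cdot a}\right)
\]
whenever $a$ is readable from $(p,p')$ in $P(C_i)$.
They do not increase the count.

For a nonempty subset $U$ of a fibre of $C_i$ we define a state $\langle U \rangle$.
If $U$ has one maximal element, it is this element.
Otherwise it is $(p,p',V)$, where $p,p'$ are two maximal elements of $U$ and $V$ consists of the $\widehat{x}$ for the other maximal elements $x$ of $U$.
Every element of $U$ is below a token of $\langle U \rangle$.

At an alarm on $a$ over $t$, let $U$ be the set of images of the tokens.
If $U$ is nonempty the target is $\langle U \rangle$.
The count then strictly decreases, because one of $p \cdot a$ and $p' \cdot a$ is undefined or they are comparable.
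If $U$ is empty we \textit{restart}: the target is $\langle M_j(t \cdot a) \rangle$ for the first $j$, in cyclic order after the current index, such that this set is nonempty.
From an idle state the search starts at $1$, and if no $j$ is suitable the target is idle.

\begin{lemma}
The cyclic tracker is a tracker.
\end{lemma}

\begin{proof}
Consider an exceptional path, which lifts to some $C_j$ from some position on, and suppose that it raises infinitely many alarms.
Since the other alarms decrease the count, there are infinitely many restarts.
From this position on they never skip $j$, so one of them selects $C_j$.
At this point the current state of the lift is below a token.
This property is preserved by transitions and alarms, so $U$ is never empty again, a contradiction.
\end{proof}

\subsection*{From a positional language to a minimal automaton}

\begin{lemma}\label{lem:minimal}
If $L$ is positional, then every context $T$ is recognised by a deterministic automaton with at most $h_T(t)$ states of each type $t$.
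\end{lemma}

\begin{proof}
By Facts~\ref{fact:weights} and~\ref{fact:glue} it suffices to treat connected contexts, which we do by induction on the rank.
By Lemmas~\ref{lem:positive} and~\ref{lem:negative}, the fibres of each component of $T'$ are chains.
So the cyclic tracker has no triples and consists of $T'$ and the idle states.
The components of $T'$ have smaller rank by Lemma~\ref{lem:sign}.
We apply the induction hypothesis to them, use one state for each idle state, and apply Lemma~\ref{lem:assemble}.
The number of states of type $t$ is either $1$ or at most $\sum_{p \text{ over } t} h_{T'}(p)$.
By Theorem~\ref{thm:split} it is at most $h_T(t)$.
\end{proof}

Applied to $R$ and combined with Fact~\ref{fact:weights}, this proves the first item of Theorem~\ref{thm:positional}.
The comparison holds for each residual separately, so it remains true if incomplete automata are allowed.

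The proof is a recursive algorithm, which needs only $R$ and the derivatives.
Suppose that $L$ has an HD automaton of size $n$.
By Fact~\ref{fact:weights} and Theorem~\ref{thm:split}, the contexts at any given depth of the recursion have total weight at most $n$, hence at most $n$ states in total.
The depth is bounded by the rank of $R$, which is at most $n |\Sigma|$ by Lemma~\ref{lem:minimal}.

If the input is a deterministic automaton $\D$, we compute $R$ by testing its reachable states for equivalence, and a derivative of $T$ by applying Lemma~\ref{lem:derivative} to $\D \times T$.
This takes polynomial time and proves the second item.

\subsection*{From a history-deterministic automaton to the derivatives}

Let $L$ be positional and given by an HD automaton $\A$ of size $n$.
To prove the third item it remains to compute $R$ and the derivatives.

Given a nondeterministic parity automaton, inclusion of its language in $L$ reduces in polynomial time to a parity game~\cite{Pra24}.
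We recall the reduction.
Turn the automaton into a B{\"u}chi automaton, and let Adam build a run of it letter by letter while Eve builds a run of $\A$.
Since $\A$ is HD, inclusion holds if and only if Eve can make her run accepting whenever his is.
To obtain a parity condition, record the largest priority of $\A$ since Adam's last accepting transition, emit it plus $2$ at his next one, and emit $0$ otherwise.

Since $u^{-1}L \subseteq v^{-1}L$ is equivalent to $v (u^{-1}L) \subseteq L$, and there are at most $n$ residuals, we obtain $R$ by breadth-first search.
Now let $T$ be a connected context.
Call a transition \textit{decisive} if all paths using it infinitely often are winning; this is again one inclusion test.

\begin{lemma}\label{lem:decisive}
$T$ is positive if and only if it has a decisive transition.
In this case the other transitions, with their endpoints, form a derivative.
\end{lemma}

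\begin{proof}
A decisive transition is a generic path showing that $T$ is positive.
Conversely if $T$ is positive, then by Lemma~\ref{lem:positive} we can view $T'$ as a subsystem of $T$, and it is a proper one by (D1).
The transitions outside $T'$ are blocking, hence decisive.
Those inside belong to negative components, hence are not decisive.
\end{proof}

So we can compute signs, and derivatives of positive contexts.
Let $T$ be negative.
Take the reachable part of the product of $\A$ with $R$, and let $\A^+$ be its product with $T$.
It is sound, and by Fact~\ref{fact:residuals} it contains an HD automaton recognising $T$.
Let $N$ be the union of the even closed walks of $\A^+$, with priorities erased.
Compute the simulation preorder on states of $N$ of the same type.
For each state and letter keep a single transition, whose target is maximal among the available targets.
This yields a context $S$ with a morphism to $T$.

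\begin{lemma}
The disjoint union of the positive components of $S$ satisfies (D1) and (D2).
\end{lemma}

\begin{proof}
Only (D2) needs a proof.
Let $T'$ be any derivative and $C$ a component of it.
Call a state of $N$ a \textit{copy} of $p \in C$ if both lie over the same state of $T$ and each simulates the other.
By (D3) a state is a copy of at most one $p$.

Let $(q,p)$ be a state of a core for $C$. We show that $q$ is a copy of $p$.
The core is complete and projects into $N$, so $q$ simulates $p$.
The largest priority in each strongly connected component of $N$ was even, so every finite walk of $N$ from $q$ extends to an even closed walk.
By Lemma~\ref{lem:core} its label is readable from $p$.
As $C$ is deterministic, $p$ simulates $q$.

A copy $s$ of $p$ reads the same letters as $p$.
For such a letter $a$, all $a$-successors of $s$ are simulated by $p \cdot a$, and one of them simulates $p \cdot a$.
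So every maximal successor is a copy of $p \cdot a$.

Hence the copies of states of $C$ form a nonempty set closed under the transitions of $S$.
A bottom strongly connected component $K$ of this set maps onto $C$, and all paths of $C$ lift to $K$.
A lift of a generic path shows that $K$ is positive.
Thus (D2) follows from (D2) for $T'$.
\end{proof}

We select the positive components by Lemma~\ref{lem:decisive} and apply Lemma~\ref{lem:derivative}.
This completes the proof of Theorem~\ref{thm:positional}.

\subsection*{From bounded memory to a deterministic automaton}

Replacing $L$ by its complement exchanges winning and losing, and leaves contexts, exceptional paths, and trackers unchanged.
We say that an automaton \textit{co-recognises} a context if it recognises it after this exchange.
Signs, weights, and selectivity still refer to $L$.
Fact~\ref{fact:glue} holds for co-recognition, and so does Lemma~\ref{lem:assemble} provided the tracker is deterministic or $T$ is positive.

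\begin{lemma}\label{lem:complement}
For $k \ge 1$, every $k$-selective context $T$ is co-recognised by an HD automaton with at most $4^k h_T(t)^2$ states of each type $t$.
\end{lemma}

\begin{proof}
As before we may assume that $T$ is connected. We use induction on the rank, for all $k$ simultaneously, and write $h$ for $h_{T'}$.
Idle states get one state each, which is within the bound.
The components of $T'$ are $k$-selective and have smaller rank, so each $p \in T'$ gets at most $4^k h(p)^2$ states.

If $T$ is positive we use the free tracker.
By Theorem~\ref{thm:split} the number of states of type $t$ is at most $4^k \sum_{p \text{ over } t} h(p)^2 \le 4^k h_T(t)^2$.

If $T$ is negative we use the cyclic tracker.
By Lemma~\ref{lem:negative} we have $|M_i(t)| \le k$, and triples exist only if $k \ge 2$.
A component made of triples has a morphism to some $P(C_i)$, so it is $\lfloor k/2 \rfloor$-selective.
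Each of the first two coordinates gives a morphism from it to $C_i$.
By Fact~\ref{fact:weights} it has smaller rank than $T$, and the weight of $(p,p',V)$ is at most $\min(h(p),h(p'))$.
By the induction hypothesis and Fact~\ref{fact:glue}, each triple $(p,p',V)$ gets at most $4^{\lfloor k/2 \rfloor} h(p) h(p')$ states.
There are at most $2^k$ choices for $V$.
Summing over the states and the ordered pairs of states in the fibre of $t$, we obtain at most
\[
4^k \sum_{p} h(p)^2 + 2^k\, 4^{\lfloor k/2 \rfloor} \sum_{p \neq p'} h(p) h(p')
\ \le\ 4^k \Big( \sum_p h(p) \Big)^2
\ \le\ 4^k h_T(t)^2
\]
states, again by Theorem~\ref{thm:split}.
\end{proof}

Let $L$ have memory at most $k$ and an HD automaton of size $n$.
Applying Lemma~\ref{lem:complement} to $R$ gives an HD automaton $\B$ for the complement of $L$, of size at most $4^k \sum_t h_R(t)^2 \le 4^k n^2$.

To determinise $\B$ we bound the memory of its resolver by a game, in the manner of~\cite{BKKS13}.
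From a state of $\B$, Adam chooses a letter along an $\varepsilon$-edge, and Eve chooses a transition on this letter along an edge labelled by the letter and the priority.
She wins if the letters form a word of $L$ or the priorities satisfy the parity condition.
The resolver of $\B$ is a winning strategy.

The objective is the union of a language of memory at most $k$ and a prefix-independent language of memory one.
By Theorem~\ref{thm:union}, Eve wins with $k$ memory states.
The product of $\B$ with this strategy is a deterministic automaton of size at most $k 4^k n^2$.
It accepts every word outside $L$ because the strategy is winning, and no other word because its runs are runs of $\B$.
Adding $1$ to all priorities gives an automaton for $L$, which proves Theorem~\ref{thm:memory}.

\end{document}
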